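\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\CP}{\mathrm{CPRED}\omega}
\newcommand{\ECP}{\mbox{\rm E-CPRED}\omega}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ITE}{\mathrm{ITE}}
\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sub}{\mathrm{Subtype}}
\newcommand{\Cond}{\mathrm{Cond}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\true}{\mathbf{t}}
\newcommand{\false}{\mathbf{f}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\tr}[1]{\lceil#1\rceil}
\newcommand{\den}[1]{\llbracket#1\rrbracket}
\newcommand{\can}[1]{\underline{#1}}
\newcommand{\dn}{{\downarrow}}
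\newcommand{\res}{{\upharpoonright}}
\newcommand{\yields}{\ \big/\ }

\begin{document}

\title{Conservativity of Illative Higher-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Czajka's illative system $\I_s$ combines classical higher-order logic with the untyped $\lambda$-calculus. He conjectured that $\I_s$ and its extensional variant $e\I_s$ are conservative over the corresponding systems of higher-order logic. We refute both parts of the conjecture and determine exactly which higher-order formulas $e\I_s$ proves. Without the conditional, the choice operator and inductive types, $e\I_s$ is conservative. The conditional adds precisely definition by cases, and the choice operator adds precisely the axiom of choice. The whole system has the same higher-order theorems as a theory of the finite types with choice and transfinite recursion below $\omega^\omega$. The proofs use a model construction which works over Henkin models.
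\end{abstract}

\section{Introduction}

We settle the conservativity conjecture for the illative system $\I_s$ of~\cite{Cz}. In this system any recursive equation defines a term, and typing statements are proved like other statements. One would like to know whether this freedom yields new theorems of ordinary higher-order logic. The main results of~\cite{Cz} state that $\I_s$ and $e\I_s$ are consistent and conservative over first-order logic. It is conjectured there that they are conservative over intensional and extensional higher-order logic, $\CP$ and $\ECP$, respectively.

The conjecture is false for both systems, and in the intensional case it fails already for the logical core. In the extensional case we find the exact answer.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Illative system & Its higher-order theorems are those of\\
\hline
the core of $e\I_s$ & $\ECP$\\
the core with $\Cond$ & $\ECP$ with definition by cases\\
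the core with $\epsilon$, or with $\epsilon$ and $\Cond$ & $\ECP$ with choice\\
all of $e\I_s$ & $\TR$\\
\hline
\end{tabular}
\end{center}
Here $\TR$ is a classical theory in which one may quantify over all finite types at once and define predicates by recursion along any ordinal below $\omega^\omega$. In particular, $e\I_s$ proves the consistency of higher-order logic with infinity and choice.

In Sect.~\ref{sec_system} we recall the system. In Sect.~\ref{sec_main} we give the counterexamples, state the conservativity theorems and outline the construction. Earlier work and the origins of our methods are discussed in Sect.~\ref{sec_related}. The remaining proofs are in the appendices. They do not depend on the model construction of~\cite{Cz}.

\section{The Illative System}\label{sec_system}

The terms of $\I_s$ are untyped $\lambda$-terms with the constants $\Type$, $\Prop$, $\Is$, $\Sub$, $\Fun$, $\forall$, $\vee$, $\bot$, $\Eq$, $\Cond$, $\epsilon$, constants for inductive types, and uninterpreted constants. An inductive type $\iota$ has finitely many constructors $c_i$, with tests $o_i$ and destructors $d_{i,j}$. Each argument type $\iota_{i,j}$ of $c_i$ is $\iota$ or a previously formed inductive type. The natural numbers $\Nat$ are an example. We abbreviate:
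\[
\begin{array}{r@{\ \equiv\ }l@{\qquad}r@{\ \equiv\ }l}
t:\alpha & \Is\,t\,\alpha & s=t & \Eq\,s\,t\\
\alpha\to\beta & \Fun\,\alpha\,\beta & \{x:\alpha\mid\varphi\} & \Sub\,\alpha\,(\lambda x.\varphi)\\
\forall x:\alpha.\varphi & \forall\,\alpha\,(\lambda x.\varphi) & \varphi\supset\psi & \forall x:\{y:\Prop\mid\varphi\}.\psi\\
\neg\varphi & \varphi\supset\bot & \varphi\wedge\psi & \neg(\neg\varphi\vee\neg\psi)\\
\exists x:\alpha.\varphi & \neg\forall x:\alpha.\neg\varphi & s=_\alpha t & \forall p:\alpha\to\Prop.\,ps\supset pt
\end{array}
\]
and $\top\equiv\neg\bot$. The bound variables in $\supset$ and $=_\alpha$ are fresh. A bar denotes a tuple.

Judgements have the form $\Gamma\vdash\varphi$. We write $\varphi_1,\ldots,\varphi_n/\psi$ for the rule with premises $\Gamma\vdash\varphi_i$ and conclusion $\Gamma\vdash\psi$, and $[\chi]\varphi$ for the premise $\Gamma,\chi\vdash\varphi$. A variable declared in brackets must not be free in $\Gamma$, in its type or in the conclusion.\footnote{For $s_t$ the condition $x\notin FV(\Gamma)$ is not printed in~\cite{Cz}. We take it to be intended.}

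\begin{definition}\rm
The \emph{core} $\I^0$ has the axioms $\Gamma,\varphi\vdash\varphi$ and, in every context, $\Prop:\Type$, $\bot:\Prop$ and $\forall p:\Prop.\,p\vee\neg p$. Its equality rules make $=$ an equivalence which contains $\beta$ and is compatible with application and with abstraction over variables not free in $\Gamma$. The other rules are:
\[
\begin{array}{ll@{\qquad}ll}
\mathrm{eq} & \varphi,\ \varphi=\psi\yields\psi & p_i & \varphi\yields\varphi:\Prop\\
\bot_e & \bot\yields\varphi & \supset_{t2} & (\varphi\supset\psi):\Prop\yields\varphi:\Prop\\
\vee_i & \varphi_j\yields\varphi_1\vee\varphi_2 & \wedge_e & \varphi_1\wedge\varphi_2\yields\varphi_j\\
s_e & t:\{x:\alpha\mid\varphi\}\yields\varphi[x/t] & s_{et} & t:\{x:\alpha\mid\varphi\}\yields t:\alpha
\end{array}
\]
\[
\begin{array}{l@{\quad}l}
\vee_e & \varphi_1\vee\varphi_2,\ [\varphi_1]\psi,\ [\varphi_2]\psi\yields\psi\\
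\vee_t & \varphi:\Prop,\ \psi:\Prop\yields(\varphi\vee\psi):\Prop\\
\forall_i & \alpha:\Type,\ [x:\alpha]\varphi\yields\forall x:\alpha.\varphi\\
\forall_e & \forall x:\alpha.\varphi,\ t:\alpha\yields\varphi[x/t]\\
\forall_t & \alpha:\Type,\ [x:\alpha](\varphi:\Prop)\yields(\forall x:\alpha.\varphi):\Prop\\
\exists_i & \alpha:\Type,\ t:\alpha,\ \varphi[x/t]\yields\exists x:\alpha.\varphi\\
\exists_e & \exists x:\alpha.\varphi,\ [x:\alpha,\varphi]\psi\yields\psi\\
\to_i & \alpha:\Type,\ [x:\alpha](t:\beta)\yields(\lambda x.t):\alpha\to\beta\\
\to_e & s:\alpha\to\beta,\ t:\alpha\yields st:\beta\\
\to_t & \alpha:\Type,\ \beta:\Type\yields(\alpha\to\beta):\Type\\
s_i & \{x:\alpha\mid\varphi\}:\Type,\ t:\alpha,\ (\lambda x.\varphi)t\yields t:\{x:\alpha\mid\varphi\}\\
s_t & \alpha:\Type,\ [x:\alpha](\varphi:\Prop)\yields\{x:\alpha\mid\varphi\}:\Type
\end{array}
\]
The system $\I^c$ adds the rules for the conditional:
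\[
\begin{array}{l}
\varphi\yields\Cond\,\varphi\,s\,t=s\qquad \neg\varphi\yields\Cond\,\varphi\,s\,t=t\qquad \varphi:\Prop\yields\Cond\,\varphi\,t\,t=t\\
{}[\varphi](s=s'),\ \varphi:\Prop\yields\Cond\,\varphi\,s\,t=\Cond\,\varphi\,s'\,t\\
{}[\neg\varphi](t=t'),\ \varphi:\Prop\yields\Cond\,\varphi\,s\,t=\Cond\,\varphi\,s\,t'
\end{array}
\]
The system $\I^\epsilon$ adds to the core the rule $\exists x:\alpha.\top\,/\,\epsilon\alpha:\alpha$, and $\I^{c\epsilon}$ has both additions. The system $\I_s$ extends $\I^{c\epsilon}$ by the axioms
\[
\iota:\Type,\qquad o_i(c_i\bar t),\qquad \neg o_i(c_k\bar t)\ \ (i\ne k),\qquad d_{i,j}(c_i\bar t)=t_j,
\]
the rule deriving $c_i\bar t:\iota$ from all $t_j:\iota_{i,j}$, and the \emph{induction rule}. The latter derives $\forall x:\iota.\,tx$, for an arbitrary term $t$, from one premise $t(c_i\bar x)$ for each constructor. This premise has the assumptions $x_j:\iota_{i,j}$ for all $j$, and $tx_j$ for those $j$ with $\iota_{i,j}=\iota$.

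The subsystems omit the special constants whose rules they omit. The prefix $e$ indicates the addition of
\[
\begin{array}{l@{\quad}l}
e_f & \alpha:\Type,\ \beta:\Type\yields\forall f,g:\alpha\to\beta.\,(\forall x:\alpha.\,fx=_\beta gx)\supset f=_{\alpha\to\beta}g\\
e_b & \varphi\supset\psi,\ \psi\supset\varphi\yields\varphi=\psi.
\end{array}
\]
\end{definition}

We use the following syntactic facts from~\cite[Sect.~2]{Cz}. Weakening and substitution are admissible, and recursive equations have solutions up to $=$. The core derives modus ponens and the rules
\[
\varphi:\Prop,\ [\varphi]\psi\yields\varphi\supset\psi\qquad\quad
\varphi:\Prop,\ [\varphi](\psi:\Prop)\yields(\varphi\supset\psi):\Prop.
\]
With $p_i$ these give cut. They also give ordinary classical reasoning about terms of type $\Prop$. In $\I_s$ the type $\Nat$ has a recursor and satisfies the Peano axioms, and $m=_\Nat n$ implies $m=n$ for $m,n:\Nat$.

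\section{Conservativity and Consistency}\label{sec_main}

Fix a finite nonempty set of base types. Simple types are built by $\to$ from these and from $o$. The terms of $\CP$ are simply typed $\lambda$-terms with $\supset$ and $\forall$. Its rules are those of natural deduction for $\supset$ and $\forall$, with $\beta$-conversion and double negation elimination. Here $\bot\equiv\forall p:o.p$, the other connectives are defined classically, and $=_\tau$ is Leibniz equality. The system $\ECP$ adds functional and Boolean extensionality. We also consider the axioms
\[
\begin{array}{l@{\quad}l}
\ITE & \exists c:o\to\delta\to\delta\to\delta.\,\forall p,x,y.\ (p\supset cpxy=_\delta x)\wedge(\neg p\supset cpxy=_\delta y)\\
\AC & \exists c:(\tau\to o)\to\tau.\,\forall p,x.\ px\supset p(cp)
\end{array}
\]
for all base types $\delta$ and all types $\tau$.

A \emph{Henkin model} has nonempty domains $D_\tau$, where $D_o=\{\true,\false\}$ and $D_{\sigma\to\tau}$ is a set of functions from $D_\sigma$ to $D_\tau$. The domains are closed under definitions by terms and contain the identity relations. It is \emph{full} if all functions are present. The system $\ECP$ is sound and strongly complete for Henkin models~\cite{Henkin,BBK}.

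The translation $\tr{-}$ of~\cite{Cz} erases the types of $\lambda$-bound variables, replaces $o$ with $\Prop$, and treats base types as uninterpreted constants. The context $\Gamma(\Delta,\varphi)$ declares the types of all constants and of the free variables of $\Delta,\varphi$. It also contains $\delta:\Type$ and $y_\delta:\delta$, with $y_\delta$ fresh, for each base type $\delta$. We write
\[
\Delta\rhd_\I\varphi\quad\text{for}\quad\Gamma(\Delta,\varphi),\tr\Delta\vdash_\I\tr\varphi .
\]
By~\cite[Appendix~C]{Cz}, which uses only core and extensionality rules,
\begin{equation}\label{eq_sound}
\Delta\vdash_{\CP}\varphi\ \Rightarrow\ \Delta\rhd_{\I^0}\varphi,\qquad
\Delta\vdash_{\ECP}\varphi\ \Rightarrow\ \Delta\rhd_{e\I^0}\varphi .
\end{equation}
The conjecture in~\cite[Sect.~3]{Cz} says that $\Delta\rhd_{\I_s}\varphi$ implies $\Delta\vdash_{\CP}\varphi$, and that $\Delta\rhd_{e\I_s}\varphi$ implies $\Delta\vdash_{\ECP}\varphi$.

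\begin{theorem}\label{thm_false}
Both parts of the conjecture are false. More precisely:
\begin{enumerate}
\item the formula $\varphi\equiv\exists q:o.\,q=_o(\bot\supset q)$ satisfies $\rhd_{\I^0}\varphi$, but is not provable in $\CP$;
\item $\rhd_{\I^c}\ITE$, but $\ITE$ is not provable in $\ECP$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $F\equiv\forall p:\Prop.p$ and take $Q$ with $Q=(F\supset Q)$. We have $F:\Prop$. Also $F\vdash\bot$, so $F\vdash Q$ by $\bot_e$. Hence $\vdash F\supset Q$, which gives $\vdash Q$ and $\vdash Q:\Prop$. Now $Q=_\Prop Q$ may be rewritten to $Q=_\Prop(F\supset Q)$, and $\tr\varphi$ follows.

For unprovability, interpret $o$ by $\{\true,\false\}\times\{0,1\}$ and take full function spaces. Compute first components classically. Let the second component of a universal formula be $0$, and that of $(v,i)\supset(w,j)$ be $1-j$. Call a formula true if its first component is $\true$. This validates $\CP$, Leibniz equality is identity, and $\varphi$ is false.

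(2) The term $\lambda pxy.\Cond\,p\,x\,y$ is a witness, by cases on $p\vee\neg p$. For a countermodel we define domains together with reflexive relations. Let $D_\delta=\{0,1\}$ with $R_\delta$ the identity, and let $R_o$ be total. For functions put $f\,R\,g$ if $x\,R\,y$ always implies $fx\,R\,gy$, and let $D_{\sigma\to\tau}$ consist of all $f$ with $f\,R\,f$. These domains are closed under $\lambda$-definitions. On types ending in $o$ the relation is total, so implication, the quantifiers and the identity relations are present. Every $c\in D_{o\to\delta\to\delta\to\delta}$ satisfies $c\,\true\,0\,1=c\,\false\,0\,1$, so $\ITE$ fails. \qed
\end{proof}

The next theorem shows that the conjecture holds for the extensional core, and identifies the contributions of $\Cond$ and $\epsilon$.

\begin{theorem}\label{thm_frag}
For every set of formulas $\Delta$ and every formula $\varphi$:
\begin{enumerate}
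\item $\Delta\rhd_{e\I^0}\varphi$ iff $\Delta\vdash_{\ECP}\varphi$;
\item $\Delta\rhd_{e\I^c}\varphi$ iff $\Delta,\ITE\vdash_{\ECP}\varphi$;
\item $\Delta\rhd_{e\I^\epsilon}\varphi$ iff $\Delta\rhd_{e\I^{c\epsilon}}\varphi$ iff $\Delta,\AC\vdash_{\ECP}\varphi$.
\end{enumerate}
\end{theorem}

Inductive types contribute more than an axiom of infinity. One may define a sequence of types by recursion, prove by induction that its members are types, and then quantify over all of them. This leads to the following theory.

\begin{definition}\rm
The classical first-order theory $\TR$ has two sorts, \emph{numbers} and \emph{elements}. Add a new base type $\nu$, and identify numbers with simple types by a primitive recursive bijection under which $\sigma,\tau<(\sigma\to\tau)$. The language has symbols for the primitive recursive functions and the relations $x\in D_n$, $\mathrm{True}(x)$, $\mathrm{Num}(n,x)$, $\mathrm{App}(f,x,y)$ and $\mathrm{Ch}(p,x)$. In the axioms $\sigma$ and $\tau$ are number \emph{variables}.
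\begin{itemize}
\item[(T1)] The axioms of arithmetic hold, with induction for all formulas. The $D_\tau$ are nonempty and partition the elements. The set $D_o$ has two members, and True holds of exactly one element, which is in $D_o$. Num is a bijection from the numbers onto $D_\nu$. App consists of the graphs of extensional application operations $D_{\sigma\to\tau}\times D_\sigma\to D_\tau$. Ch consists of the graphs of maps $D_{\tau\to o}\to D_\tau$ choosing a member of each nonempty predicate.
\item[(T2)] For every formula $\psi$, possibly with parameters: if $\forall x\in D_\sigma\,\exists y\in D_\tau\,\psi(x,y)$, then $\exists f\in D_{\sigma\to\tau}\,\forall x\in D_\sigma\,\psi(x,fx)$.
\item[(T3)] Let $\psi(\bar n,\bar z,X)$ be a formula with an extra predicate letter $X$, whose free variables are $k\ge1$ numbers $\bar n$ and variables $\bar z$ of either sort. Then there is a new predicate $H$ with the axiom
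\[
H(\bar n,\bar z)\leftrightarrow\psi\bigl(\bar n,\bar z,\{(\bar m,\bar y)\mid\bar m<\bar n\wedge H(\bar m,\bar y)\}\bigr),
\]
where $<$ is the lexicographic order, of type $\omega^k$.
\end{itemize}
The language is closed under (T3), and all schemata apply to the whole language.

For a higher-order term $t$, the usual semantic clauses define by recursion on $t$ a formula $\mathrm{Val}_t(y)$ saying that $y$ is the value of $t$ in the domains $D_\tau$. Constants and free variables of $t$ become element variables. Put $\varphi^*\equiv\exists y\,(\mathrm{Val}_\varphi(y)\wedge\mathrm{True}(y))$. We write $\Delta\vdash_\TR\varphi$ if $\varphi^*$ follows in $\TR$ from $\Delta^*$ and the assumptions that these variables lie in the appropriate domains.
\end{definition}

\begin{theorem}\label{thm_full}
For all $\Delta$ and $\varphi$ we have $\Delta\rhd_{e\I_s}\varphi$ iff $\Delta\vdash_\TR\varphi$.
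\end{theorem}

Every full model expands to a model of $\TR$: take $D_\nu=\mathbb N$ and define the predicates $H$ by transfinite recursion. Every first-order structure lies in a full model. So we recover the main results of~\cite{Cz}.

\begin{corollary}
The systems $\I_s$ and $e\I_s$ are consistent and conservative over first-order logic.
\end{corollary}

On the other hand, adding choice, infinity and finitely many further axioms does not repair the conjecture.

\begin{corollary}\label{cor_con}
Let $\chi$ be a sentence implying the second-order Peano axioms for some base type, and suppose $\ECP+\AC+\chi$ is consistent. Then there is a sentence $\varphi$ with $\chi\rhd_{e\I_s}\varphi$ and $\chi,\AC\nvdash_{\ECP}\varphi$.
\end{corollary}

We now outline the proofs of the implications from left to right in Theorems~\ref{thm_frag} and~\ref{thm_full}. Given a Henkin model $\M$, we add to the untyped terms \emph{atoms}, each standing for an unknown representative of an element of $\M$. We then build an increasing sequence of congruences $\approx_\xi$, and call $t$ true at level $\xi$ if $t\approx_\xi\true$. A universal statement becomes true once it has been verified for all atoms of the type. A substitution lemma transfers it to all terms of the type, without raising the level.

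The main difficulty is the rule $\to_i$. An untyped term may compute a function which is missing from $\M$. We deal with this in two ways. Without inductive types we may take $\M$ saturated, and compactness then shows that no function is missing. With inductive types, we show that each derivation raises the level by less than $\omega^\omega$. The levels in that range are definable by (T3), so (T2) supplies the functions.

\section{Related Work}\label{sec_related}

\subsection{Systems of Illative Combinatory Logic}

Barendregt, Bunder and Dekkers~\cite{BBD} gave illative systems complete for first-order intuitionistic logic with $\supset$ and $\forall$. Czajka treated classical first-order logic in~\cite{Cz11}. In~\cite{CzJSL} he proved a higher-order system consistent, and obtained completeness of a subsystem for logic with propositional quantifiers. His thesis~\cite{CzPhD} contains consistency proofs for stronger systems. As far as we know, the earlier models of higher-order systems are built over full type structures. Such models can show that a formula is valid in the standard semantics, but not that it is derivable.

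The idea of a term model in which terms represent elements of a type structure is taken from~\cite{CzJSL,Cz}. There quantifiers range over one canonical constant per element. This causes a problem in the presence of $\Eq$. Appendix~F of~\cite{Cz} asserts that if $t_2$ is simulated by a constant $c$ and $t_1c$ reduces to $\true$, then so does $t_1t_2$. This fails for $t_1\equiv\lambda y.\Eq\,y\,c$ and $t_2\equiv\lambda x.x$, where $c$ names the identity on $\Nat$, because $t_2$ and $c$ are distinct normal forms. Fresh atoms avoid the problem.

\subsection{Theories of Truth and Models of the $\lambda$-Calculus}

Using saturation to close an inductive truth definition at stage $\omega$ goes back at least to Cantini's work on the Kripke--Feferman theory~\cite{Cantini}. Halbach and Horsten~\cite{HH} showed that their theory of truth in partial logic has the strength of ramified truth below $\omega^\omega$. Theorem~\ref{thm_full} is an analogue of that result, and the bounding of levels in Theorem~\ref{thm_bound} is the asymmetric interpretation familiar from this area. What has to be added here is a treatment of higher types and of untyped equality which respects the bounds.

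The domain in Appendix~\ref{app_model} is a $\kappa$-continuous model of the kind used by Berline and Grue~\cite{BG}. Using a model to exclude overlaps in a confluence proof is an idea of de Vrijer~\cite{Vrijer}. Lemma~\ref{lem_wf} adapts the reducibility argument for intersection types~\cite{Krivine}. The independence of choice and related principles from higher-order logic is known~\cite{Andrews,Backes}; the countermodel to $\ITE$ is included for convenience. Conservativity of typed calculi over higher-order arithmetic is studied in~\cite{BO}.

\section{Conclusion}

We have refuted the conjecture of~\cite{Cz} and replaced its extensional part with exact characterizations. In the extensional core, unrestricted recursion and subtypes yield no new higher-order theorems. With the conditional, choice and unrestricted induction, they yield exactly the theorems of $\TR$. We leave two questions open.
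\begin{enumerate}
\item Do the higher-order theorems of the intensional system $\I_s$ have a natural axiomatization? Our upper bounds apply to it, but by Theorem~\ref{thm_false} the answer must include fixed-point principles for propositions.
\item What replaces $\TR$ when dependent types or all strictly positive inductive types are added?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Andrews} Andrews, P.B.: General models, descriptions, and choice in type theory. J. Symb. Logic \textbf{37}(2) (1972) 385--394
\bibitem{Backes} Backes, J.: Tableaux for higher-order logic with if-then-else, description and choice. Master's thesis, Saarland University (2010)
\bibitem{BBD} Barendregt, H., Bunder, M.W., Dekkers, W.: Systems of illative combinatory logic complete for first-order propositional and predicate calculus. J. Symb. Logic \textbf{58}(3) (1993) 769--788
\bibitem{BBK} Benzm\"uller, C., Brown, C.E., Kohlhase, M.: Higher-order semantics and extensionality. J. Symb. Logic \textbf{69}(4) (2004) 1027--1088
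\bibitem{BO} van den Berg, B., Otten, D.: Conservativity of type theory over higher-order arithmetic. arXiv:2308.15288 (2023)
\bibitem{BG} Berline, C., Grue, K.: A $\kappa$-denotational semantics for map theory in ZFC+SI. Theor. Comput. Sci. \textbf{179} (1997) 137--202
\bibitem{Cantini} Cantini, A.: Notes on formal theories of truth. Z. Math. Logik Grundlag. Math. \textbf{35}(2) (1989) 97--130
\bibitem{Cz11} Czajka, \L.: A semantic approach to illative combinatory logic. In: CSL 2011. LIPIcs \textbf{12} (2011) 174--188
\bibitem{CzJSL} Czajka, \L.: Higher-order illative combinatory logic. J. Symb. Logic \textbf{78}(3) (2013) 837--872. Revised version: arXiv:1202.3672
\bibitem{Cz} Czajka, \L.: Partiality and recursion in higher-order logic. In: FoSSaCS 2013. We refer to the extended report, arXiv:1210.2039
\bibitem{CzPhD} Czajka, \L.: Semantic consistency proofs for systems of illative combinatory logic. PhD thesis, University of Warsaw (2015)
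\bibitem{HH} Halbach, V., Horsten, L.: Axiomatizing Kripke's theory of truth. J. Symb. Logic \textbf{71}(2) (2006) 677--712
\bibitem{Henkin} Henkin, L.: Completeness in the theory of types. J. Symb. Logic \textbf{15}(2) (1950) 81--91
\bibitem{Krivine} Krivine, J.-L.: Lambda-calculus, types and models. Ellis Horwood (1993)
\bibitem{Vrijer} de Vrijer, R.: Conditional linearization. Indag. Math. \textbf{10}(1) (1999) 145--159
\end{thebibliography}

\appendix

\section{Soundness of the Translations}

In this appendix we prove the implications from right to left in Theorems~\ref{thm_frag} and~\ref{thm_full}.

For Theorem~\ref{thm_frag}, by~\eqref{eq_sound}, cut and Theorem~\ref{thm_false}(2), it remains to derive $\AC$ in $\I^\epsilon$. Each $\tr\tau$ is an inhabited type in the given context. For $p:\tr\tau\to\Prop$ put
\[
\alpha_p\equiv\{x:\tr\tau\mid px\vee\neg\exists y:\tr\tau.\,py\}.
\]
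This is a type, and it is inhabited by excluded middle. So $\epsilon\alpha_p:\alpha_p$, and $\lambda p.\epsilon\alpha_p$ witnesses $\AC$ by $s_e$ and $s_{et}$.

\begin{lemma}\label{lem_lex}
Let $P$ be any term, and let $\bar m,\bar n$ be fresh $k$-tuples of variables. In $\I_s$, if $\Gamma,\ \bar n:\Nat,\ (\forall\bar m:\Nat.\,\bar m<\bar n\supset P\bar m)\vdash P\bar n$, then $\Gamma\vdash\forall\bar n:\Nat.\,P\bar n$.
\end{lemma}

\begin{proof}
Induction on $k$, for all $\Gamma$ and $P$. For $k=1$ apply the induction rule to $\lambda n.\forall m:\Nat.\,m<n\supset Pm$. The antecedents $m<n$ are propositions, so implications may be introduced.

For $k+1$ apply the case $k=1$ to $Q\equiv\lambda n.\forall\bar n:\Nat.\,Pn\bar n$. We must derive $Qn$ assuming $Qm$ for all $m<n$. In this context apply the inductive hypothesis to $Pn$, so that we may also assume $Pn\bar m$ for all $\bar m<\bar n$. If $(m,\bar m)<(n,\bar n)$, then either $m<n$, or $m=n$ and $\bar m<\bar n$. In both cases $Pm\bar m$ follows. The premise and cut give $Pn\bar n$. \qed
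\end{proof}

\begin{theorem}\label{thm_lower}
If $\Delta\vdash_\TR\varphi$ then $\Delta\rhd_{e\I_s}\varphi$.
\end{theorem}

\begin{proof}
We interpret $\TR$ in $e\I_s$, in the context $\Gamma(\Delta,\varphi)$. Numbers are interpreted by $\Nat$. Using $\Cond$ and recursion, define $\El$ so that
\[
\El\,o=\Prop,\quad\El\,\nu=\Nat,\quad\El\,\delta=\delta,\quad\El(\sigma\to\tau)=\El\,\sigma\to\El\,\tau .
\]
By Lemma~\ref{lem_lex} we can prove that $\El\,n$ is an inhabited type for all $n:\Nat$. An element variable is interpreted by two variables $(n,x)$, quantified by $\forall n:\Nat.\,\forall x:\El\,n$. Write $b\mathbin{\&}\psi$ for $\Cond\,b\,\psi\,\bot$. Atomic formulas are interpreted as follows.
\[
\begin{array}{l@{\qquad}l}
(n,x)\in D_m & n=_\Nat m\\
(n,x)=(m,y) & (n=_\Nat m)\mathbin{\&}(x=_{\El\,n}y)\\
\mathrm{True}(n,x) & (n=_\Nat o)\mathbin{\&}x\\
\mathrm{Num}(m,(n,x)) & (n=_\Nat\nu)\mathbin{\&}(x=_\Nat m)\\
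\mathrm{App}((k,f),(n,x),(m,y)) & (k=_\Nat(n\to m))\mathbin{\&}(fx=_{\El\,m}y)\\
\mathrm{Ch}((k,p),(n,x)) & (k=_\Nat(n\to o))\mathbin{\&}(x=_{\El\,n}\epsilon\alpha_p)
\end{array}
\]
Here $\alpha_p$ is formed over $\El\,n$. Since $=_\Nat$ implies $=$, all of these are provably propositions. This property is preserved by the connectives and quantifiers.

We treat the predicates $H$ in order of introduction. Let $\hat H$ solve the equation $\hat H\bar n\bar z=\hat\psi$, where $\hat\psi$ interprets $\psi$ with $X(\bar m,\bar y)$ read as $(\bar m<\bar n)\mathbin{\&}\hat H\bar m\bar y$. Let $P\bar n$ state that $\hat H\bar n\bar z:\Prop$ for all $\bar z$. If $P\bar m$ holds for all $\bar m<\bar n$, then the atomic parts of $\hat\psi$ are propositions, so $P\bar n$ holds. By Lemma~\ref{lem_lex}, $\hat H\bar n\bar z$ is always a proposition. Its defining equation now gives (T3).

Thus all interpreted formulas are propositions, and classical logic is sound for them. So is replacement of equals. Indeed, from $(n,x)=(m,y)$ we get $n=m$ and $x=_{\El\,n}y$, and the latter applies to any interpreted formula, viewed as a predicate on $\El\,n$. The axioms (T1) follow from arithmetic, the induction rule, $e_f$, $e_b$ and the property of $\epsilon\alpha_p$ shown above. For (T2) take $\lambda x.\,\epsilon\{y:\El\,\tau\mid\hat\psi\}$.

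Finally, by induction on a higher-order term $t$ of type $\tau$, the interpretation of $\mathrm{Val}_t(\tau,y)$ is provably equivalent to $y=_{\tr\tau}\tr t$. This uses $e_f$ for abstractions and $e_b$ for $\supset$ and $\forall$. So the interpretation of $\psi^*$ is equivalent to $\tr\psi$ for each $\psi\in\Delta\cup\{\varphi\}$. \qed
\end{proof}

\section{Model Construction}\label{app_model}

The construction applies to each of the extensional systems. Clauses for constants absent from the system are omitted.

\subsection{Types and Terms}

A \emph{frame} is a Henkin model $\M$ with the following additions. If $\epsilon$ is present, we fix choice functions $\mathrm{ch}_\tau\in D_{(\tau\to o)\to\tau}$. If inductive types are present, there is an extra type $\nu$ with $D_\nu=\mathbb N$. In this case $\M$ must contain, for each $\iota$, the predicate $D_\iota\subseteq\mathbb N$ of G\"odel numbers of finite constructor trees of type $\iota$.

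\begin{definition}\rm
We define \emph{codes} $A$, each with a simple type $|A|$ and a partial equivalence $\sim_A$ on $D_{|A|}$. We write $d\in A$ for $d\sim_Ad$.
\begin{itemize}
\item The \emph{ground} codes $G$ are $o$, the original base types $\delta$, and the inductive types $\iota$. We put $|o|=o$, $|\delta|=\delta$ and $|\iota|=\nu$. The relation $\sim_G$ is the identity on $D_G$.
\item $A\to B$ is a code of type $|A|\to|B|$. We put $f\sim_{A\to B}g$ if $d\sim_Ae$ always implies $fd\sim_Bge$.
\item If $p\in A\to o$ and $p$ is false outside $A$, then $A\res p$ is a code of type $|A|$. Its relation is the restriction of $\sim_A$ to $\{d\mid pd=\true\}$.
\end{itemize}
Codes are finite trees, and different trees are different codes. The \emph{spine} $(A_1,\ldots,A_n;G)$ of a code is defined as follows. The spine of $G$ has $n=0$, that of $A\res p$ is that of $A$, and that of $A\to B$ is obtained by prefixing $A$ to that of $B$.
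\end{definition}

Each $\sim_A$ is definable with parameters, so it belongs to $\M$. The original simple types are codes, and their relations are identities.

\begin{lemma}\label{lem_per}
Let $A$ have spine $(\bar A;G)$ and let $d\in A$. If $e_i\sim_{A_i}e_i'$ for all $i$, then $d\bar e=d\bar e'\in D_G$. For $d'\in D_{|A|}$, we have $d\sim_Ad'$ iff $d\bar e=d'\bar e$ for all $\bar e\in\bar A$.
\end{lemma}

\begin{proof}
Induction on $A$. Only the last implication from right to left needs comment. For $A=B\res p$, use that $p$ respects $\sim_B$. For $A=B\to C$ and $e\sim_Be'$, we get $de\sim_Cde'\sim_Cd'e'$. \qed
\end{proof}

An \emph{object} of $A$ is a pair $a=(A,d)$ with $d\in A$. Its \emph{size} is the size of the tree $A$. We write $1_A$ for the object of $A\to o$ given by the constant function $\true$. If $\epsilon$ is present and $A$ is nonempty, $\chi(A)$ is the object of $A$ chosen by $\mathrm{ch}_{|A|}$.

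From now on, terms are untyped $\lambda$-terms over variables and the following symbols.
\begin{itemize}
\item \emph{Values}: $\true$, $\false$, the elements of the sets $D_\delta$ (\emph{base values}), $\Type$, and a symbol $[A]$ for each code. These are taken to be distinct.
\item \emph{Operators}: $\epsilon$ of arity 1; $\vee,\forall,\Fun,\Sub,\Eq,\Is$ of arity 2; $\Cond$ of arity 3.
\item \emph{Atoms}: countably infinitely many $\x^a,\y^a,\ldots$ with label $a$, for each object $a$. Their arity is the number $n$ in the spine. One of them, $\mathsf k^a$, is called \emph{rigid}. Atoms chosen \emph{fresh} are always distinct and not rigid.
\end{itemize}
We read $\bot$ as $\false$, $\Prop$ as $[o]$, and any other ground type $G$ as $[G]$.

Constructors are encoded. Put $\langle s,t\rangle\equiv\lambda z.\Cond\,z\,s\,t$, so that the components of a pair are obtained by applying it to $\true$ and $\false$. Lists are nested pairs ending in $\true$. If $\iota$ has $m$ constructors, then $c_i$ is $\lambda\bar y.(b_1,\ldots,b_m,\bar y)$, where $b_i\equiv\true$ and the other $b_j$ are $\false$. The test $o_i$ and the destructor $d_{i,j}$ are the projections to positions $i$ and $m+j$.

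Each $d\in D_G$ has a \emph{canonical term} $\can d$. It is the value $d$ if $G$ is $o$ or a base type, and the corresponding constructor term otherwise. Let $a=(A,d)$ have spine $(\bar A;G)$. An \emph{argument list} for $a$ is a tuple $\bar a$ of objects $a_i=(A_i,e_i)$. We put $a(\bar a)\equiv\can{d\bar e}$.

\subsection{Levels}

A \emph{fact} is an expression $s\approx t$ or $t\Vdash a$. The latter is read ``$t$ represents $a$''.

\begin{definition}\rm
The \emph{equational rules} say that $\approx$ is an equivalence, is compatible with application and abstraction, and contains $\beta$. They also derive $l\approx r$ from the conditions of each \emph{root step} $l\mapsto r$ below.
\[
\begin{array}{l@{\quad}l@{\quad}l}
\text{(r1)} & \x^a\bar u\mapsto a(\bar a) & \bar a\text{ is an argument list, and }u_i\Vdash a_i\text{ for all }i\\
\text{(r2)} & \vee\,s\,t\mapsto\true & s\approx\true\text{ or }t\approx\true\\
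 & \vee\,s\,t\mapsto\false & s\approx\false,\ t\approx\false\\
\text{(r3)} & \forall\,s\,t\mapsto\true & s\approx[A],\ t\Vdash1_A\\
 & \forall\,s\,t\mapsto\false & s\approx[A],\ u\Vdash(A,d),\ tu\approx\false\\
\text{(r4)} & \Fun\,s\,t\mapsto[A\to B] & s\approx[A],\ t\approx[B]\\
\text{(r5)} & \Sub\,s\,t\mapsto[A\res p] & s\approx[A],\ t\Vdash(A\to o,p)\\
\text{(r6)} & \Eq\,s\,t\mapsto\true & s\approx t\\
\text{(r7a)} & \Is\,s\,t\mapsto\true & t\approx\Type,\ s\approx[A]\\
\text{(r7b)} & \Is\,s\,t\mapsto\true & t\approx[A],\ s\Vdash(A,d)\\
\text{(r7c)} & \Is\,s\,t\mapsto\true & t\approx\Fun\,t_1t_2,\ (\forall y:t_1.\,sy:t_2)\approx\true\quad(y\text{ fresh})\\
\text{(r8)} & \Cond\,s\,t_1t_2\mapsto t_1 & s\approx\true\\
 & \Cond\,s\,t_1t_2\mapsto t_2 & s\approx\false\\
\text{(r9)} & \epsilon\,s\mapsto\mathsf k^{\chi(A)} & s\approx[A],\ A\text{ nonempty}
\end{array}
\]
A \emph{substitution} $\theta$ replaces finitely many variables and non-rigid atoms with terms, avoiding capture. It is \emph{valid} in a set of facts if that set contains $\theta(\x^a)\Vdash a$ for each replaced atom. A \emph{theory} is a set $\Theta$ of facts closed under the equational rules and under:
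\begin{itemize}
\item[(R)] $\x^a\Vdash a$;
\item[(C)] from $s\approx t$ and $s\Vdash a$ infer $t\Vdash a$;
\item[(S)] from a fact $J$ infer $J\theta$, if $\theta$ is valid in $\Theta$.
\end{itemize}
All these rules are finitary. There is one infinitary rule:
\begin{itemize}
\item[(I)] infer $t\Vdash a$ from the facts $t\,\x_1^{a_1}\ldots\x_n^{a_n}\approx a(\bar a)$, for all argument lists $\bar a$ and all atoms with these labels.
\end{itemize}
Let $\Theta_0$ be the least theory. Let $\Theta_{\xi+1}$ be the least theory containing $\Theta_\xi$ and all conclusions of (I) with premises in $\Theta_\xi$. At limits take unions. We write $\approx_\xi$ and $\Vdash_\xi$ for the facts of $\Theta_\xi$.
\end{definition}

Clause (r7c) is needed because the rule $\to_i$ does not require $\beta$ to be a type.

\begin{lemma}\label{lem_basic}
\begin{enumerate}
\item If $t\Vdash_\xi a$ and $u_i\Vdash_\xi a_i$ for an argument list $\bar a$, then $t\bar u\approx_\xi a(\bar a)$.
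\item $t\Vdash_\xi(G,d)$ iff $t\approx_\xi\can d$.
\item If $t\Vdash_\xi(A\to B,f)$ and $u\Vdash_\xi(A,e)$, then $tu\Vdash_{\xi+1}(B,fe)$.
\item If $t\Vdash_\xi a$, the object $b$ has the same spine, and $a(\bar a)\equiv b(\bar a)$ for all $\bar a$, then $t\Vdash_{\xi+1}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (r1) to a fresh $\x^a$ and substitute $t$ for it. Item (2) follows from (1), (r1), (R) and (C). Items (3) and (4) follow from (1), (R) and (I). \qed
\end{proof}

The next lemma eliminates (S) without changing the level. For a theory $\Theta$, let $\Theta^\circ$ be the least set of facts closed under the equational rules and under those instances of (I) whose conclusion belongs to $\Theta$. Clearly $\Theta^\circ\subseteq\Theta$, and $\Theta^\circ$ is monotone in $\Theta$.

\begin{lemma}\label{lem_subst}
If $\Theta$ is a theory, so is $\Theta^\circ$. Moreover, $\Theta_\xi^\circ=\Theta_\xi$ for all $\xi$.
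\end{lemma}

\begin{proof}
A fact $t\Vdash a$ enters $\Theta^\circ$ only by (I). So (C) follows from compatibility and the closure of $\Theta$ under (C). Rule (R) follows by induction on the size of $a$, from (r1) and (I).

For (S), let $\theta$ be valid in $\Theta^\circ$. Its \emph{weight} is the largest size of an $a$ such that some $\theta(\x^a)$ is not an atom with label $a$, or $0$ if there is none. We show $J\theta\in\Theta^\circ$ by induction on the weight, with a side induction on the derivation of $J\in\Theta^\circ$. For compatibility with abstraction, extend $\theta$ by a renaming of the bound variable. Two cases are not immediate.

Suppose $J$ is $t\Vdash a$. Then $J\theta\in\Theta$, because $\Theta$ is a theory. Let $\bar\x$ be atoms labelled by an argument list $\bar a$, and take fresh $\bar\y$ with the same labels. Extend $\theta$ by $\bar\y\mapsto\bar\x$. This keeps the weight, and by (R) it keeps validity. The side hypothesis for the premise $t\bar\y\approx a(\bar a)$ gives $(t\theta)\bar\x\approx a(\bar a)$. Now apply (I).

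Suppose $J$ is $\x^a\bar u\approx a(\bar a)$, obtained by (r1). The side hypothesis gives $u_i\theta\Vdash a_i$. Let $s\equiv\x^a\theta$. If $s$ is an atom with label $a$, apply (r1). Otherwise $s\Vdash a$ was obtained by (I), so $s\bar\y\approx a(\bar a)$ is in $\Theta^\circ$ for fresh $\bar\y$. The substitution $\bar\y\mapsto\bar u\theta$ is valid, and its weight is less than the size of $a$. The main hypothesis gives $s(\bar u\theta)\approx a(\bar a)$.

The last claim is proved by induction on $\xi$. The theory $\Theta_0^\circ$ contains $\Theta_0$. The theory $\Theta_{\xi+1}^\circ$ contains $\Theta_\xi^\circ=\Theta_\xi$. Hence it contains the conclusions of (I) from $\Theta_\xi$, and so all of $\Theta_{\xi+1}$. At limits use monotonicity. \qed
\end{proof}

\subsection{Consistency}

We separate the values by means of an auxiliary $\lambda$-model. Fix an uncountable regular cardinal $\kappa>|\M|$, and call a set \emph{small} if it has fewer than $\kappa$ members. We define \emph{tokens}, a preorder $\le$ and a symmetric \emph{conflict} relation by simultaneous recursion.
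\begin{itemize}
\item Each value is a token, comparable only with itself. Distinct values conflict.
\item If $X$ is a small conflict-free set of tokens and $w$ is a token, then $(X,w)$ is a token. It conflicts with no value.
\item $(X,w)\le(X',w')$ iff $w\le w'$ and $X'\subseteq\dn X$, where $\dn$ denotes downward closure.
\item $(X,w)$ and $(X',w')$ conflict iff $X\cup X'$ is conflict-free and $w,w'$ conflict.
\end{itemize}
By induction on rank, $\le$ is a preorder, no token conflicts with itself, and a conflict persists when a token is increased. Let $\Dom$ be the set of downward closed conflict-free sets of tokens. A monotone map $g$ on $\Dom$ is \emph{continuous} if $w\in g(U)$ implies $w\in g(\dn X)$ for some small $X\subseteq U$. Put
\[
U\cdot V=\{w\mid(X,w)\in U\text{ for some }X\subseteq V\},\qquad\Lambda(g)=\{(X,w)\mid w\in g(\dn X)\}.
\]
Both sets are in $\Dom$. For continuous $g$ we have $\Lambda(g)\cdot U=g(U)$. Downward closure gives
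\begin{equation}\label{eq_token}
w\in U\cdot\dn X\quad\text{iff}\quad(X,w)\in U.
\end{equation}
Application and $\Lambda$ preserve continuity in parameters, since $\kappa$ is regular. So, once the symbols are interpreted, each term has a denotation $\den t_\rho\in\Dom$, which is monotone in the valuation $\rho$ and invariant under $\beta$.

A value $v$ denotes $\{v\}$. The operator $\Cond$ denotes the curried map sending $(S,T_1,T_2)$ to $T_1$ if $\true\in S$, to $T_2$ if $\false\in S$, and to $\emptyset$ otherwise. Then
\[
\den{\langle s,t\rangle}=\dn\bigl(\{(\{\true\},w)\mid w\in\den s\}\cup\{(\{\false\},w)\mid w\in\den t\}\bigr).
\]
Hence for $d\in D_G$ we have $\den{\can d}=\dn Y_d$ with $Y_d$ finite. If $d\ne d'$ in $D_G$, then $Y_d\cup Y_{d'}$ contains a conflict. For constructor trees this is because some sequence of projections sends one to $\true$ and the other to $\false$.

For an object $a=(A,d)$ define, by recursion on its size,
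\[
X_a=\{(X_{a_1},(\ldots(X_{a_n},w)\ldots))\mid a_i=(A_i,e_i)\text{ form an argument list},\ w\in Y_{d\bar e}\}.
\]

\begin{lemma}\label{lem_tokens}
The set $X_a$ is small and conflict-free. If $X_{(A,d)}\cup X_{(A,d')}$ is conflict-free, then $d\sim_Ad'$.
\end{lemma}

\begin{proof}
Induction on size. Suppose two members of $X_a$, given by $\bar a$ and $\bar a'$, conflict. Then each $X_{a_i}\cup X_{a_i'}$ is conflict-free, so $e_i\sim e_i'$ and $d\bar e=d\bar e'$. Thus $Y_{d\bar e}$ contains a conflict, which is impossible. For the second claim, compare tokens with the same argument list. We find that $Y_{d\bar e}\cup Y_{d'\bar e}$ is conflict-free for all $\bar e$, and Lemma~\ref{lem_per} applies. \qed
\end{proof}

Every atom with label $a$ denotes $\hat a=\dn X_a$. From~\eqref{eq_token} and Lemmas~\ref{lem_per} and~\ref{lem_tokens} we obtain
\begin{align}
&\hat a\cdot U_1\cdots U_n=\den{a(\bar a)}\quad\text{if }\hat a_i\subseteq U_i\text{ for all }i,\label{eq_atom}\\
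&\hat a\subseteq U\quad\text{iff}\quad\den{a(\bar a)}\subseteq U\cdot\hat a_1\cdots\hat a_n\text{ for all }\bar a.\label{eq_least}
\end{align}
The operators $\Eq$ and $\Is$ denote the binary function with constant value $\{\true\}$. For each remaining operator, read its root steps in $\Dom$. A condition $s\approx v$ becomes $v\in S$, a condition $t\Vdash a$ becomes $\hat a\subseteq T$, and $u$ in (r3) ranges over $\Dom$. The result is the denotation of the right side, or $\emptyset$ if no step applies.

This result is unique. For $\Sub$, use Lemma~\ref{lem_tokens} and the fact that $p$ is false outside $A$. For $\forall$, suppose $\widehat{1_A}\subseteq T$ and $\hat a\subseteq U$ with $a$ an object of $A$. Then $\true\in T\cdot\hat a\subseteq T\cdot U$, so $\false\notin T\cdot U$. The other cases are clear. Each condition is upward closed and is witnessed by small subsets of the arguments. So the resulting functions are continuous.

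\begin{lemma}\label{lem_cons}
If $s\approx_\xi t$ then $\den s_\rho=\den t_\rho$, and if $t\Vdash_\xi a$ then $\hat a\subseteq\den t_\rho$, for all $\rho$. Hence distinct values are never related by $\approx_\xi$, and if $t$ represents both $(A,d)$ and $(A,d')$ at some levels, then $d\sim_Ad'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_subst} we may use induction on derivations in $\Theta_\xi^\circ$. Step (r1) is sound by~\eqref{eq_atom}, rule (I) by~\eqref{eq_least}, and the other rules by construction. The last claim follows from Lemma~\ref{lem_tokens}. \qed
\end{proof}

\subsection{Confluence}

Fix $\xi$ and drop it from the notation. A \emph{reduction step} contracts, in any context, a $\beta$-redex or the left side of a root step whose conditions hold in $\Theta_\xi$. By Lemma~\ref{lem_subst}, these steps generate $\approx$.

\begin{lemma}\label{lem_cr}
Reduction is confluent. Consequently:
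\begin{enumerate}
\item if $h$ is a binary operator, $v$ is a value and $h\,s\,t\approx v$, then $h\,s\,t\mapsto v$ with conditions in $\Theta_\xi$;
\item if $\Fun\,s\,t\approx\Fun\,s't'$, then $s\approx s'$ and $t\approx t'$;
\item $\Fun\,s\,t\not\approx\Sub\,s't'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root steps are closed under substitution for variables, by (S). Their results are unique, by Lemmas~\ref{lem_cons} and~\ref{lem_per}. They are also \emph{stable}: if $h\bar t\mapsto r$ and $t_i\approx t_i'$ for all $i$, then $h\bar t'\mapsto r'$. Here $r'\equiv r$, except in (r8), where $r$ and $r'$ are corresponding arguments.

Extend parallel $\beta$-reduction $\Rightarrow$ by the clause: $h\bar t\Rightarrow r$ if $\bar t\Rightarrow\bar t'$ and $h\bar t'\mapsto r$. The usual substitution lemma holds, and we prove the diamond property by induction on the term. As each head has a fixed arity, there is only one new case. In it $h\bar t\Rightarrow r$ as above, while the other reduction takes $\bar t$ to $\bar t''$ and possibly ends with $h\bar t''\mapsto r''$. Join $\bar t'$ and $\bar t''$ at $\bar q$. By stability, $h\bar q\mapsto r'$ with $r\Rightarrow r'$. Then $h\bar t''\Rightarrow r'$. If $r''$ is present, stability and uniqueness give $r''\Rightarrow r'$.

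For (1), values are normal, so $h\,s\,t$ reduces to $v$. Consider the first step at the root, whose result is a value, and use stability. For (2) and (3), a reduct of $\Fun\,s\,t$ either has the form $\Fun\,s''t''$ with $s\approx s''$ and $t\approx t''$, or is $[A\to B]$ with $s\approx[A]$ and $t\approx[B]$. A reduct of $\Sub\,s't'$ has head $\Sub$ or is some $[A\res p]$. \qed
\end{proof}

\section{Semantics}\label{app_sem}

A term is \emph{true at $\xi$} if $t\approx_\xi\true$, and \emph{false at $\xi$} if $t\approx_\xi\false$. We refer to Lemma~\ref{lem_cr} as \emph{inversion}. It shows that, at each level, $s=t$ is true iff $s\approx t$, that $t:\Type$ is true iff $t\approx[A]$ for some $A$, and that $t:[G]$ is true iff $t\approx\can d$ for some $d\in D_G$.

\begin{definition}\rm
A frame is \emph{complete at $\xi$} if the following holds for all $t$, $A$ and $B$. Suppose that for each $e\in A$ there is $d_e$ such that $t\,\x^{(A,e)}\Vdash_\xi(B,d_e)$ for all atoms with this label. Then some $f\in D_{|A|\to|B|}$ satisfies $fe\sim_Bd_e$ for all $e\in A$.
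\end{definition}

\begin{lemma}\label{lem_is}
Let the frame be complete below $\xi+\omega$. If $s:[A]$ is true at $\xi$, then $s$ represents an object of $A$ at level $\xi+n$, where $n$ is the size of $A$.
\end{lemma}

\begin{proof}
Induction on $A$. By inversion, (r7b) or (r7c) applies, and in the first case we are done. In the second, $A=B\to C$ and $s\,\x^{(B,e)}:[C]$ is true at $\xi$ for all $e\in B$. Let $m$ be the size of $C$. The inductive hypothesis gives $s\,\x^{(B,e)}\Vdash_{\xi+m}(C,d_e)$ for a fresh atom, and (S) extends this to all atoms with that label. By completeness, take $f$ with $fe\sim_Cd_e$.

If $e\sim_Be'$, then $\x^{(B,e')}\Vdash_1(B,e)$ by Lemma~\ref{lem_basic}(4). By (S), $s\,\x^{(B,e')}$ represents both $(C,d_e)$ and $(C,d_{e'})$, so $d_e\sim_Cd_{e'}$. Thus $f\in A$. Lemmas~\ref{lem_per} and~\ref{lem_basic}(1) now supply the premises of (I) for $s\Vdash_{\xi+m+1}(A,f)$. \qed
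\end{proof}

We record the behaviour of $\forall$ and $\supset$.
\begin{itemize}
\item[(Q1)] If $s\approx_\xi[A]$ and $t\,\x^a$ is true at $\xi$ for all atoms labelled by objects of $A$, then $\forall\,s\,t$ is true at $\xi+1$.
\item[(Q2)] If $\forall\,s\,t$ and $u:s$ are true at $\xi$, and the frame is complete below $\xi+\omega$, then $tu$ is true at $\xi+\omega$.
\item[(Q3)] If $\varphi\supset\psi$ is true at $\xi$, then at $\xi$ either $\varphi$ is false or both $\varphi,\psi$ are true. If it is false at $\xi$, then at $\xi$ the term $\varphi$ is true and $\psi$ is false. Both converses hold with a delay of two levels.
\end{itemize}
Property (Q1) is (I) followed by (r3). Property (Q2) follows from inversion and Lemmas~\ref{lem_is} and~\ref{lem_basic}(1). For (Q3), inversion gives $\lambda y.\varphi\Vdash_\xi(o\to o,p)$, so $\varphi\approx_\xi p\true$ and $\varphi\approx_\xi p\false$. Thus $\varphi$ has a truth value, and $o\res p$ is empty exactly when $\varphi$ is false. The claims can now be read off from (r3). For the converses use (I), (r5), and then (Q1) or (r3).

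An \emph{instance} $\theta$ assigns terms of the model to the variables of $\I_s$, and closed terms to its uninterpreted constants.

\begin{theorem}\label{thm_bound}
For every derivation of $\Gamma\vdash\varphi$ there is $\gamma<\omega^\omega$ such that the following holds for all $\xi$, all frames complete below $\xi+\gamma$ and all instances $\theta$. If all of $\Gamma\theta$ is true at $\xi$, then $\varphi\theta$ is true at $\xi+\gamma$.
\end{theorem}

\begin{proof}
Induction on the derivation. We suppress $\theta$. Except for the induction rule, each case applies the inductive hypotheses and the preceding lemmas a bounded number of times in succession, uniformly in the instance. Each lemma costs at most $\omega$ levels, and $\omega^\omega$ is closed under addition. So we mention levels only in the last case.

\emph{Propositional and equality rules.} The axioms and the rules for $\vee$, $\wedge$, $=$ and $\Cond$, as well as $p_i$ and $\supset_{t2}$, follow from the root steps, inversion, (Q1) and (Q3). For $\vee_e$, and for rules with a premise $\varphi:\Prop$, distinguish cases. For compatibility with abstraction, instantiate the bound variable with a fresh variable. The premise of $\bot_e$ is never true, by Lemma~\ref{lem_cons}. For $e_b$, (Q3) shows that both terms have the same truth value.

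\emph{Quantifiers.} In $\forall_i$ and $\forall_t$ we have $\alpha\approx[A]$, and $\x^a:\alpha$ is true for every object $a$ of $A$. Apply the inductive hypothesis with $x$ instantiated to $\x^a$. Then use (Q1), or (r3) if some instance is false. Rule $\forall_e$ is (Q2). For $\exists_i$, the term $t$ represents an object of $A$ by Lemma~\ref{lem_is}, and $\neg\varphi[x/t]$ is false. Use (r3) and (Q3). For $\exists_e$, (Q3) and inversion give a term $u$ such that $u:\alpha$ and $\varphi[x/u]$ are true. Instantiate $x$ to $u$ in the second premise. In the rule for $\epsilon$ the same argument gives $\alpha\approx[A]$ with $A$ nonempty, and (r9) applies.

\emph{Function types.} Rule $\to_t$ is (r4). For $\to_i$, argue as for $\forall_i$ and use (r7c). For $\to_e$, the premise $s:\alpha\to\beta$ holds by (r7b) or (r7c). In the first case $\alpha\approx[A]$, $\beta\approx[B]$ and $s\Vdash(A\to B,f)$, so Lemmas~\ref{lem_is} and~\ref{lem_basic}(3) apply. In the second use Lemma~\ref{lem_cr}(2) and (Q2).

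\emph{Subtypes.} For $s_t$, we have $\alpha\approx[A]$, and $(\lambda x.\varphi):[A\to o]$ is true as in $\to_i$. By Lemma~\ref{lem_is}, $\lambda x.\varphi$ represents some $(A\to o,p)$. By Lemma~\ref{lem_basic}(4) we may take $p$ false outside $A$, and (r5) applies. In $s_i$, $s_e$ and $s_{et}$, inversion gives $\{x:\alpha\mid\varphi\}\approx[A\res p]$, $\alpha\approx[A]$ and $\lambda x.\varphi\Vdash(A\to o,p)$. If $t\Vdash(A,d)$, then $\varphi[x/t]\approx pd$. When $pd=\true$, Lemma~\ref{lem_basic}(4) passes between $t\Vdash(A,d)$ and $t\Vdash(A\res p,d)$. With Lemma~\ref{lem_is} this gives all three rules.

\emph{Extensionality.} Suppose $u\Vdash(B,d)$ and $u'\Vdash(B,d')$. An atom labelled $(B\to o,q)$ sends these terms to $qd$ and $qd'$. So $u=_{[B]}u'$ becomes true if $d\sim_Bd'$. Otherwise it becomes false, as witnessed by the predicate $q$ of being $\sim_B$-related to $d$. In $e_f$, instantiate $f,g$ to atoms labelled $(A\to B,f_0)$ and $(A\to B,g_0)$. Then both sides of the implication become true if $f_0\sim g_0$, and both become false otherwise. Apply (Q3) and (Q1).

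\emph{Inductive types.} The axioms and the typing of constructors follow from the encoding. For the induction rule, let $\gamma$ be a bound for all premises. Each $\can d:[\iota']$ with $d\in D_{\iota'}$ is true at $0$. By induction on $n\ge1$, the term $t\can d$ is true at $\xi+\gamma\cdot n$ for all trees $d\in D_\iota$ of height at most $n$. Since $\x^{(\iota,d)}\approx_0\can d$, (Q1) makes the conclusion true at $\xi+\gamma\cdot\omega+1$. Finally, $\gamma\cdot\omega+1<\omega^\omega$. \qed
\end{proof}

\begin{corollary}\label{cor_truth}
Let $\Delta\rhd_\I\varphi$, where $\I$ is one of the extensional systems. Then there is $K\ge1$ such that, in every frame for $\I$ complete below $\omega^K$, every valuation satisfying $\Delta$ satisfies $\varphi$.
\end{corollary}

\begin{proof}
Given a valuation, let $\theta$ send each variable or constant of type $\tau$ with value $d$ to any atom labelled $(\tau,d)$. If a higher-order term $t$ of type $\tau$ has value $d$, then $\tr t\theta\Vdash_n(\tau,d)$ for a finite $n$ depending only on $t$. This follows by induction on $t$. Use Lemma~\ref{lem_basic}(3) for application, Lemma~\ref{lem_basic}(1) and (I) for abstraction, and (Q1), (Q3) and (r3) for $\supset$ and $\forall$. So all of $\Gamma(\Delta,\varphi),\tr\Delta$ is true at $\omega$.

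Take $\gamma$ from Theorem~\ref{thm_bound} and $K$ with $\omega+\gamma<\omega^K$. Then $\tr\varphi\theta$ is true at $\omega+\gamma$. By Lemma~\ref{lem_cons}, the value of $\varphi$ is $\true$. \qed
\end{proof}

\section{Complete Translations without Inductive Types}

We prove the implications from left to right in Theorem~\ref{thm_frag}. Let $\I$ be $e\I^0$, $e\I^c$ or $e\I^{c\epsilon}$, and suppose the corresponding right side fails. Take a Henkin model of $\Delta$, $\neg\varphi$ and the additional axioms, with choice functions named in the third case. View it as a many-sorted first-order structure, and pass to an $\aleph_1$-saturated elementary extension $\M$. This is again a Henkin model of the same formulas. By Corollary~\ref{cor_truth}, it suffices to show that $\M$ is complete at all levels.

\emph{Definable} means first-order definable in $\M$ with parameters. The characteristic function of a definable set belongs to $\M$. Call a countable union of definable sets \emph{open}. By saturation, a countable cover of a definable set by definable sets has a finite subcover. It follows that open sets are closed under universal quantification over definable families of sets. They are also closed under projections, finite intersections and countable unions. If a definable set is partitioned into two open sets, both are definable.

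A \emph{pattern} is a term or fact in which the elements of $\M$, including those in codes and labels, are replaced with typed parameters. There are countably many patterns. A set of facts is \emph{open} if, for each pattern, the parameter tuples giving its members form an open set.

\begin{lemma}
The theory $\Theta_\omega$ is open, and $\Theta_\xi=\Theta_\omega$ for $\xi\ge\omega$.
\end{lemma}

\begin{proof}
The least theory containing an open set is open. Indeed, finite derivations have countably many patterns, and the correctness of a derivation with a given pattern is a definable condition. By (S), the premises of (I) need only be checked in a theory for one choice of fresh atoms. They are then the instances of one pattern over a definable set. So each $\Theta_n$ is open, and so is $\Theta_\omega$. If such premises lie in $\Theta_\omega$, then by saturation they lie in one $\Theta_n$. Hence $\Theta_\omega$ is closed under (I). \qed
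\end{proof}

From now on $\approx$ means $\approx_\omega$. In the absence of choice we need to know that the evaluation of a base value is well founded. Let $\den t$ be the denotation with all variables sent to $\emptyset$. Define $\succ$ by:
\begin{itemize}
\item[(a)] $(\lambda y.s)t\bar u\succ s[y/t]\bar u$;
\item[(b)] $\Cond\,s\,t_1t_2\bar u\succ t_1\bar u$ if $\true\in\den s$, and $\Cond\,s\,t_1t_2\bar u\succ t_2\bar u$ if $\false\in\den s$;
\item[(c)] $\x^au_1\ldots u_n\succ u_i\bar\y$, if $a$ has spine $(A_1,\ldots,A_n;G)$, the code $A_i$ has spine $(\bar B;\delta)$ with $\delta$ a base type, and the atoms $\bar\y$ are labelled by objects of $\bar B$.
\end{itemize}

\begin{lemma}\label{lem_wf}
Suppose $\epsilon$ is absent. If $t\approx v$ for a base value $v$, then there is no infinite $\succ$-chain starting at $t$.
\end{lemma}

\begin{proof}
Let $W$ be the set of terms starting no infinite chain. For a token $w$ define a set $R(w)$ by recursion, writing $R(X)=\bigcap_{w\in X}R(w)$. A term $t$ is in $R(w)$ if $w\in\den t$ and:
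\begin{itemize}
\item if $w$ is a base value, then $t\in W$;
\item if $w=(X,w')$, then $tu\in R(w')$ for all $u\in R(X)$.
\end{itemize}
Two properties follow by induction on tokens. First, $w\le w'$ implies $R(w')\subseteq R(w)$. Second, if $t\succ t'$ by (a) or (b) and $t'\in R(w)$, then $t\in R(w)$. For the latter, note that $\den t=\den{t'}$, that $t'$ is the only successor of $t$, and that $tu\succ t'u$.

Every symbol $h$ lies in $R(\den h)$. Values have no successors. For $\Cond$ use the two properties. The other operators never return base values, so only membership in denotations has to be checked, and this is automatic. For atoms, we show $\x^a\in R(X_a)$ by induction on size. Let $u_i\in R(X_{a_i})$ for all $i$. A successor of $\x^a\bar u$ is a term $u_i\bar\y$, where the atoms $\bar\y$ have some labels $\bar b$. By the inductive hypothesis $\y_j\in R(X_{b_j})$. Hence $u_i\bar\y\in R(a_i(\bar b))\subseteq W$. So $\x^a\bar u\in W$, as required.

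Now induction on $t$ gives $t\theta\in R(\den t_\rho)$ whenever $\theta$ substitutes only for variables and $\theta(y)\in R(\rho(y))$ for all $y$. In the case of abstraction, use the two properties and the inclusion $\den t_\rho\subseteq\den{t\theta}$. Take $\theta$ to be the identity and $\rho$ constantly empty. If $t\approx v$ then $v\in\den t$ by Lemma~\ref{lem_cons}, so $t\in W$. \qed
\end{proof}

A \emph{task} is a triple $(t,X,G)$, where $t$ is a term pattern, $X$ is a definable set of parameter tuples, and for each $\bar p\in X$ we have $t(\bar p)\approx v(\bar p)$ for some $v(\bar p)\in D_G$. It is \emph{solvable} if some element $f$ of $\M$ satisfies $f\bar p=v(\bar p)$ on $X$.

\begin{lemma}\label{lem_task}
Every task is solvable.
\end{lemma}

\begin{proof}
The value $v(\bar p)$ is unique. So the graph of $v$ and its complement in $X\times D_G$ are both open, and the graph is definable. This solves the task if $G=o$ or if $\M$ has choice functions.

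Assume then that $\epsilon$ is absent and that $(t,X,G)$ is unsolvable. Then $X\ne\emptyset$ and $G$ is a base type. We find an unsolvable task $(t',X',G')$, possibly with further parameters $\bar q$, such that
\begin{equation}\label{eq_descent}
(\bar p,\bar q)\in X'\quad\text{implies}\quad\bar p\in X\text{ and }t(\bar p)\succ t'(\bar p,\bar q).
\end{equation}
By confluence $t(\bar p)$ reduces to a base value. The pattern $t$ is not itself a base value, since a projection would then solve the task. Inspection of the root steps leaves three forms.
\begin{enumerate}
\item $t\equiv(\lambda y.s)r\bar u$. Take $t'\equiv s[y/r]\bar u$ and $X'=X$.
\item $t\equiv\Cond\,s\,t_1t_2\bar u$. For each $\bar p\in X$ we have $s(\bar p)\approx\true$ or $s(\bar p)\approx\false$. This splits $X$ into two open, hence definable, sets $X_1,X_2$. As $\Cond$ is present, $\M$ satisfies $\ITE$. So solutions of the two tasks $(t_j\bar u,X_j,G)$ could be combined. One of them is therefore unsolvable.
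\item $t\equiv\x^{(A,d)}u_1\ldots u_n$, where $A$ has spine $(A_1,\ldots,A_n;G)$. For each $\bar p\in X$ there are $e_i$ with $u_i(\bar p)\Vdash(A_i,e_i)$ and $v(\bar p)=d\bar e$. Let $A_i$ have spine $(\bar B;G_i)$. Form the task $(u_i\bar\y,X_i,G_i)$, where $\y_j$ has label $(B_j,q_j)$ and
\[
X_i=\{(\bar p,\bar q)\mid\bar p\in X,\ q_j\in B_j(\bar p)\text{ for all }j\}.
\]
Its value is $e_i\bar q$. If it has a solution $f_i$, then $f_i\bar p\sim_{A_i}e_i$ by Lemma~\ref{lem_per}. If all these tasks had solutions, then $\lambda\bar p.\,d(f_1\bar p)\ldots(f_n\bar p)$ would solve the original one, $d$ being among the parameters. So one of them is unsolvable, and its $G_i$ is a base type.
\end{enumerate}
Iterating, we get nonempty definable sets $X,X',X'',\ldots$, each projecting into the previous one. By $\aleph_1$-saturation, a single assignment to the countably many parameters satisfies them all. By~\eqref{eq_descent} it gives an infinite $\succ$-chain, contradicting Lemma~\ref{lem_wf}. \qed
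\end{proof}

Finally, suppose $t\,\x^{(A,e)}\Vdash_\xi(B,d_e)$ for all $e\in A$, and let $B$ have spine $(\bar B;G)$. Keep the parameters of $t$, $A$ and $B$ fixed, and let $e\in A$ and $\bar q\in\bar B$ vary. The terms $t\,\x^{(A,e)}\bar\y$, with $\y_j$ labelled $(B_j,q_j)$, form a task with value $d_e\bar q$. Lemma~\ref{lem_task} gives $f$ with $fe\bar q=d_e\bar q$, and $fe\sim_Bd_e$ by Lemma~\ref{lem_per}. So $\M$ is complete at all levels. This proves Theorem~\ref{thm_frag}.

\section{Complete Translation of $\TR$}

An \emph{$\omega$-model} is a structure for part of the language of $\TR$ whose numbers and arithmetical operations are standard.

\begin{lemma}\label{lem_finite}
For every $K\ge1$ there is a finite $\TR_K\subseteq\TR$ such that each $\omega$-model of $\TR_K$ is a frame for $e\I_s$, complete below $\omega^K$.
\end{lemma}

\begin{proof}
Start with the non-arithmetical axioms of (T1). Types are variables in (T2). So finitely many instances provide, at all types, the combinators $\mathsf K$ and $\mathsf S$, implication, the quantifiers, the identity relations, the choice functions given by Ch, and the predicates $D_\iota$. An $\omega$-model of these axioms is a frame.

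Encode the pair of $x\in D_\sigma$ and $y\in D_\tau$ by the predicate $\lambda uv.\,u=x\wedge v=y$ in $D_{\sigma\to\tau\to o}$. This is a definable injective pairing on all elements. So finite trees labelled by numbers and elements are encoded by elements. In particular, so are codes, objects, terms, substitutions and facts. Well-formedness, the relations $\sim_A$, spines, the terms $a(\bar a)$ and the syntactic operations are defined by recursion on the size of such trees. Finitely many instances of (T3) with $k=1$ define them. These have their intended meaning, because in an $\omega$-model each recursion has a unique solution.

Let $\Theta_{\xi,0}$ consist of all $\Theta_\eta$ with $\eta<\xi$, together with the conclusions of (I) from $\Theta_\eta$ if $\xi=\eta+1$. Obtain $\Theta_{\xi,n+1}$ by adding to $\Theta_{\xi,n}$ the results of one application of the finitary rules. Then $\Theta_\xi=\bigcup_n\Theta_{\xi,n}$. One first-order formula defines $\Theta_{\xi,n}$ from the lexicographically earlier sets. Ordinals below $\omega^K$ are $K$-tuples of numbers, so one instance of (T3) with $k=K+1$ defines these sets for all $\xi<\omega^K$.

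Lastly, add the instance of (T2) for the formula ``if $e\in A$, then $t\,\x^{(A,e)}\Vdash_\xi(B,d)$ for all atoms with this label'', in the variables $e,d$. Together with the uniqueness in Lemma~\ref{lem_cons}, it gives completeness at each $\xi<\omega^K$. \qed
\end{proof}

\begin{lemma}\label{lem_reflect}
For every formula $\psi(\bar z)$, the theory $\TR$ proves: if $\psi(\bar z)$, then $\psi$ is satisfied in some countable $\omega$-model.
\end{lemma}

\begin{proof}
Write $\psi$ with existential quantifiers only, and argue in $\TR$. Each subformula $\exists y\,\psi'$ with $y$ an element variable has a definable Skolem function. Take the least $n$ such that $D_n$ contains a witness, form the predicate of witnesses in $D_n$ by (T2), and apply Ch. If there is no witness, return the true element.

Enumerate the terms built from these finitely many functions, the parameters $\bar z$, Num and the numerals, with subterms listed first. By (T3) with $k=1$, the value $E(m)$ of the $m$-th term is definable. Pull back along $E$ equality and the finitely many relations occurring in $\psi$. By (T2) the resulting relations on numbers exist as sets. Their quotient by the pulled back equality is a countable $\omega$-model. By the Tarski--Vaught argument, it agrees with the universe on each subformula of $\psi$. \qed
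\end{proof}

\begin{proof}[of Theorem~\ref{thm_full}]
One direction is Theorem~\ref{thm_lower}. For the other, let $\Delta\rhd_{e\I_s}\varphi$. We may assume $\Delta$ is finite. Fix a derivation and take $K$ from Corollary~\ref{cor_truth}. By that corollary and Lemma~\ref{lem_finite}:
\begin{itemize}
\item[$(\star)$] no countable $\omega$-model satisfies $\TR_K$, $\Delta^*$, $\neg\varphi^*$ and the typing assumptions for their free variables.
\end{itemize}
The proof of $(\star)$ can be carried out in higher-order arithmetic with choice. Indeed, for a countable frame, the terms and facts form countable sets, the theories $\Theta_\xi$ and $\Theta_\xi^\circ$ are inductively defined subsets, and only levels below $\omega^K$ are needed. We may take $\kappa=\aleph_1$. Tokens are then coded by countable well-founded trees, and $\Dom$ consists of sets of these. All the inductions concern these sets.

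By (T1) and (T2), $\TR$ contains higher-order arithmetic with choice over $D_\nu$. So $\TR$ proves $(\star)$. Apply Lemma~\ref{lem_reflect} to the conjunction of the formulas in $(\star)$. It follows that $\TR$ refutes this conjunction. Since $\TR_K\subseteq\TR$, we obtain $\Delta\vdash_\TR\varphi$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor_con}]
Let $\varphi$ express the consistency of $\ECP+\AC+\chi$ in the arithmetic of the given base type. Argue in $\TR$, assuming $\chi^*$. By Lemma~\ref{lem_reflect} there is a countable $\omega$-model of $\TR_1$ and $\chi^*$. It is a Henkin model of $\AC$ and $\chi$, so the consistency statement holds for the numbers of $\TR$. By Dedekind's categoricity argument it holds for the base type too. Thus $\chi\vdash_\TR\varphi$, and $\chi\rhd_{e\I_s}\varphi$ by Theorem~\ref{thm_lower}. By G\"odel's second incompleteness theorem, $\chi,\AC\nvdash_{\ECP}\varphi$. \qed
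\end{proof}

\end{document}
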